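# The Relaxed Jump Energy of a $BV$ Functional for Joint Motion Estimation and Image Sequence Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti, Ginster and Rumpf proposed a total variation functional that restores an image sequence and estimates its motion at the same time. Its relaxation contains a jump energy defined by a nonconvex cell problem, for which bounds and special values were known. In one space dimension we solve this cell problem for all data. The jump energy is the minimum of a convex problem in one variable, and also the largest lower bound given by a calibration. In higher dimensions we prove that this calibration formula is false. There we replace the dimensional factor in the known criterion for the absence of microstructure by an asymptotically optimal one at small contrast, and we compute the jump energy on an open set of data where microstructure occurs.

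## 1 Introduction

A grey value sequence $u$ which is transported by a velocity field $v$ satisfies the brightness constancy equation $(1,v)\cdot\nabla u=0$ in space time. Variational methods for motion estimation, starting with Horn and Schunck [11], penalize the defect in this equation. At the edge of a moving object both $u$ and $v$ jump, and the defect has no obvious meaning. Aubert and Kornprobst [4] treated this difficulty for a given sequence $u$. Conti, Ginster and Rumpf [9] let both fields vary in $BV$ and defined the energy by relaxation, using the theory of Fonseca and Müller [10]. A related joint model was studied by Burger, Dirks and Schönlieb [5].

In the relaxed model of [9] an edge carries an energy density $K$, the infimum over all microscopic transition profiles. The main theorems of [9] bound $K$ and give sufficient conditions for a one-dimensional profile to be optimal. The purpose of this paper is to determine $K$.

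Our lower bounds use paired calibrations, which are due to Lawlor and Morgan [12]. Closely related ideas are the joint convexity of Ambrosio and Braides [2], the calibrations of Alberti, Bouchitté and Dal Maso [1], and the convex relaxation of Chambolle, Cremers and Pock [8]. Such bounds need not be attained. For the Mumford–Shah functional they are exact on an interval [7], but not in the plane [6]. For the present problem we find the following.

- In one space dimension, where the cell problem is planar, calibrations give $K$ for all data. The matching construction is a stack of nested zigzag curves whose vertices move with the local velocity.
- In every higher dimension there are data for which calibrations do not give $K$.
- In higher dimensions $K$ can still be computed in three regimes that go beyond the criteria of [9].

We do not obtain a formula for all data in higher dimensions.

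Section 2 states the results and Section 3 discusses their meaning for motion estimation. The proofs are in Section 4.

## 2 The cell problem and the main results

We identify $\mathbb R^d$ with $\{0\}\times\mathbb R^d\subset\mathbb R^{d+1}$ and write $N_x$ for the spatial part of $N\in\mathbb R^{d+1}$. All norms, including those of matrices, are Euclidean. Velocities lie in the ball $B_M=\{|a|\le M\}$, and $w(a)=(1,a)$.

Fix $\alpha_F,\alpha_u,\alpha_v>0$, traces $u^\pm\in\mathbb R$ and $v^\pm\in B_M$, and a normal $n\in S^d$. Let $Q_n$ be a centred unit cube with two faces orthogonal to $n$. Then $K$ is the infimum of
$$\int_{Q_n}\alpha_F|w(v)\cdot\nabla u|+\alpha_v|\nabla v|+\alpha_u|\nabla u|\,dy$$
over $W^{1,1}$ maps with $|v|\le M$ which equal $(u^\pm,v^\pm)$ on $\{y\cdot n=\pm\frac12\}$ and are periodic in the other directions. If $[u]=0$ then $K=\alpha_v|[v]|$, so we assume $[u]\ne0$. We abbreviate
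$$\lambda=\alpha_F|[u]|,\quad \mu=\alpha_u|[u]|,\quad \alpha=\alpha_v,\quad L=|[v]|,\quad c=\mu+\alpha L,\quad \kappa=\frac{\lambda L}{2c},$$
$$w^\pm=w(v^\pm),\qquad r_\pm(a)=|a-v^\pm|,\qquad f(a,N)=\mu|N|+\lambda|w(a)\cdot N|.$$
If $L>0$ we also set $e=[v]/L$ and $\beta=e\cdot n$.

We recall the results of [9, Theorems 2.1 and 2.2]. Profiles depending only on $y\cdot n$ are called *simple*, and their least energy is
$$K_s=\min_{a\in B_M}\ \alpha(r_+(a)+r_-(a))+f(a,n).$$
Laminating simple profiles gives
$$K\le\overline K:=\inf\Big\{\sum_j\alpha(r_+(a_j)+r_-(a_j))|N^j|+f(a_j,N^j):\ \sum_jN^j=n\Big\}.$$
For $d=1$ and $\lambda\le2\alpha$ one has
$$K\ge\underline K:=\min_{N^++N^-=n}c(|N^+|+|N^-|)+\lambda|N^+\cdot w^++N^-\cdot w^-|.$$
If $(w^+\cdot n)(w^-\cdot n)\le0$ then $K=c$. Otherwise
$$K=K_s=c+\lambda\min_\pm|w^\pm\cdot n|\tag{2.1}$$
holds if $d=1$, $\lambda\le2\alpha$ and $\kappa\le|\beta|$, or if $d\ge2$ and $d\lambda\le2\alpha|\beta|$.

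A *calibration* is a pair of Lipschitz maps $\Phi^\pm:B_M\to\mathbb R^{d+1}$ with $|D\Phi^\pm|\le\alpha$ a.e. and
$$\Phi^+(a)-\Phi^-(a)\in C(a):=\{s\lambda w(a)+\mu z:\ |s|\le1,\ |z|\le1\}\quad\text{for all }a.$$
The support function of $C(a)$ is $f(a,\cdot)$. The *value* of the calibration is $n\cdot(\Phi^+(v^+)-\Phi^-(v^-))$, and $K_c$ denotes the supremum of all values. One always has $K_c\le K$ (Lemma 4.1).

**Theorem 2.1.** *Let $d=1$. For all data, $K=K_c=\min J$, where*
$$J(P)=\int_{[-M,M]}f(a,dP)+\alpha\int_{\mathbb R}|P-n\chi_{\{a>v^-\}}|+|P-n\chi_{\{a>v^+\}}|\,da$$
*and $P:\mathbb R\to\mathbb R^2$ ranges over the functions of bounded variation with $P=0$ for $a<-M$ and $P=n$ for $a>M$. The supremum $K_c$ is attained.*

Here $P(a)$ is the integral of the normal over the part of the microscopic edge on which $v\le a$.

For $d\ge2$ we use the condition
$$4d\lambda^2c\le\alpha^2\mu.\tag{2.2}$$
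For fixed weights and velocities it holds whenever the contrast $|[u]|$ is small enough.

**Theorem 2.2.** *Let $d\ge2$ and $L>0$, and assume (2.2).*

(i) *If $(w^+\cdot n)(w^-\cdot n)>0$ and $\lambda(1+|n_x|^2-\beta^2)\le2\alpha|\beta|$, then (2.1) holds.*

(ii) *The factor in (i) is asymptotically optimal. Fix the weights and $v^\pm$ with $|v^\pm|<M$. Let $[u]\to0$ and $n\to\bar n$, with $w^+\cdot\bar n\ne0$ and $\limsup2\alpha|\beta|/\lambda<1+|\bar n_x|^2$. Then eventually $K<c+\lambda\min_\pm|w^\pm\cdot n|$.*

(iii) *If $9c^2|n_x|^2\le\mu\alpha L$ and $(|n_x|^2+\kappa^2)|w^\pm|^2\le1$, then*
$$K=\frac\lambda2|(w^++w^-)\cdot n|+c\begin{cases}1-\kappa|\beta|&\text{if }|\beta|\ge\kappa,\\ \sqrt{1-\kappa^2}\sqrt{1-\beta^2}&\text{if }|\beta|\le\kappa.\end{cases}$$
*In this regime $K=K_s$ if and only if $|\beta|\ge\kappa$.*

(iv) *If $\mu|n_x|^2\ge4\alpha L$, and $\alpha(r_++r_-)+f(\cdot,n)$ attains its minimum over $\mathbb R^d$ in $B_M$, then $K=K_s$.*

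The identity $K=K_c$ does not extend to higher dimensions.

**Theorem 2.3.** *Let $d\ge2$, $M\ge2$, $\alpha=1$, $\mu=\frac38$, $n=v^-=e_2$ and $v^+=e_1+e_2$, where $e_1,e_2$ are spatial basis vectors. Then*
$$\limsup_{\lambda\to0}\frac{K_c-\frac{11}8-\lambda}{\lambda^2}\le-\frac{17}{128}<\liminf_{\lambda\to0}\frac{K-\frac{11}8-\lambda}{\lambda^2}.$$

## 3 Consequences for motion estimation

### An exact test for microstructure

For $d=1$, Theorem 2.1 gives a necessary and sufficient condition for a simple profile to be optimal. We spell it out for $\lambda\le2\alpha$ and $(w^+\cdot n)(w^-\cdot n)>0$. By symmetry we may assume $v^-\le v^+$ and $0<w^-\cdot n\le w^+\cdot n$.

**Corollary 3.1.** *In this situation $K=K_s$ if and only if there is a Lipschitz curve $\psi:[v^-,v^+]\to\mathbb R^2$ with*
$$\psi(v^-)=\mu n+\lambda w^-,\qquad|\psi'-\alpha n|\le\alpha,\qquad\psi(a)\in C(a).$$

*Proof.* Here $K_s=\alpha L+f(v^-,n)$. Given a calibration, put $\psi=\Phi^+-\Phi^-$. Its value is $n\cdot\psi(v^-)+\int_{v^-}^{v^+}n\cdot(\Phi^+)'$. This equals $K_s$ exactly when $\psi(v^-)=\mu n+\lambda w^-$ and $(\Phi^+)'=\alpha n$ on $[v^-,v^+]$.

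Conversely, given $\psi$, put $\Phi^+=\alpha an$ and $\Phi^-=\Phi^+-\psi$. At each endpoint write $\psi=s\lambda w+\mu z$, and continue $\Phi^\pm$ beyond it with slopes $\pm\frac12s\lambda(0,1)$. ∎

### Large velocity jumps

The next example shows that neither $\underline K$ nor $\overline K$ is sharp. Neither gives the right order for $K-c$.

**Proposition 3.2.** *Let $d=1$, $\alpha=\lambda=\mu=1$, $n=(1,0)$, $v^-=0$ and $v^+=V\le M$. For large $V$,*
$$\underline K-c\le\frac CV,\qquad\frac{\log^2V}{CV}\le K-c\le\frac{C\log^2V}V,\qquad\overline K-c\ge\frac1{\sqrt V}.$$

*Proof.* We have $c=V+1$. The first bound follows by taking $N^+=(\frac12,-\frac1V)$.

For the last bound it suffices to consider $a_j\in[0,V]$, since projecting onto this interval does not increase any summand of $\overline K$. Put $\xi=(c+V^{-1/2},V^{1/2})$ and $s=\min\{1,\sqrt V/a\}$. Then $|\xi-sw(a)|\le c$ for $a\in[0,V]$. So each summand is at least $\xi\cdot N^j$, and $\overline K\ge\xi\cdot n$.

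For the bounds on $K$ write $x=a+100$ and $\ell=\log x$. Let $s(a)=\delta\ell^2/x$ on $[0,V]$. Then $-s'\ge\delta\ell^2/(2x^2)$ and $|s'|+|(as)'|\le C\delta\ell/x$. For a small absolute constant $\delta$ we therefore have $0\le s\le1$ and $(1+s')^2+((as)')^2\le1$. Set $\Phi^-=an$ and $\Phi^+=\Phi^-+n+sw$, and extend $s$ and $\Phi^-$ by constants. This is a calibration of value $c+s(V)$.

Finally let $h=x/\ell$, $\rho=h/h(V)$ and $F=\rho-a\rho'$. Take $P=(F,\rho')$ on $(0,V)$, with $P=0$ to the left and $P=n$ to the right. The function $h$ is increasing and concave, with $h'\le1/\ell$ and $h-ah'\ge x/\ell^2$. Also $F$ is increasing and $F(V)\le\frac12$ for large $V$. The measure $w\cdot dP$ vanishes except for a mass $\rho(0)$ at $0$. Hence $\int f(a,dP)\le1+2\rho'(0)+\rho(0)$. On $(0,V)$,
$$|P|+|n-P|\le1+\frac{(\rho')^2}F\le1+\frac1{x\,h(V)}.$$
Thus $J(P)\le c+C\log V/h(V)$, and Theorem 2.1 applies. ∎

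### Higher dimensions

The factor in Theorem 2.2(i) is at most $2$, whereas the factor in [9] is $d$. In the regime of (iii), which describes fast edges, the one-dimensional threshold $|\beta|=\kappa$ is exact in every dimension. Part (iv) includes objects sliding past each other ($\beta=0$), which the criterion $d\lambda\le2\alpha|\beta|$ never covers.

## 4 Proofs

### 4.1 Preliminaries

By [9, Lemma 4.2], $K$ is the infimum of
$$E=\int_\gamma f(v,\nu)\,d\mathcal H^d+\alpha\int_{Q_n}|\nabla v|\,dy$$
over all *competitors*. A competitor consists of a partition of the periodic cell into sets $Q^\pm=\{u=u^\pm\}$ of finite perimeter and a periodic Lipschitz map $v:Q_n\to B_M$, with the prescribed traces. (In [9] $v$ is smooth. By mollification this makes no difference.) Here $\gamma$ is the common reduced boundary and $\nu$ is its normal pointing into $Q^+$, so that $\int_\gamma\nu=n$. We omit the measures from now on.

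Let $k(a,b;N)$ denote $K$ for the velocities $v^-=a$, $v^+=b$, extended one-homogeneously in the normal. We use the following facts from [9, Lemmas 4.1 and 4.3–4.5].

- **(K1)** $k$ is symmetric in $a,b$, and even and subadditive in $N$.
- **(K2)** $k(a,b;N)\le k(a',b';N)+\alpha(|a-a'|+|b-b'|)|N|$.
- **(K3)** $\mu|N|\le k(a,a;N)\le f(a,N)$.
- **(K4)** Let $(u,v)$ be periodic, piecewise constant on polygons, and equal to $(u^\pm,v^\pm)$ for large $\pm y\cdot n$. Then $K$ is at most the sum over one period of the relaxed energies of the edges. An edge with length-weighted normal $N$ and velocity traces $a,b$ costs $k(a,b;N)$ if $u$ jumps between $u^-$ and $u^+$, and $\alpha|a-b||N|$ if $u$ does not jump.

Fact (K4) is the rescaling argument in the proof of [9, Lemma 4.5]. It follows from the lower semicontinuity of the relaxed functional.

**Lemma 4.1.** *$K_c\le K$ in every dimension.*

*Proof.* For $C^1$ maps with $|D\Phi^\pm|\le\alpha$ we have $|\operatorname{div}\Phi^\pm(v)|\le\alpha|\nabla v|$. The Gauss–Green formula on $Q^\pm$ gives
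$$n\cdot(\Phi^+(v^+)-\Phi^-(v^-))\le\int_\gamma(\Phi^+(v)-\Phi^-(v))\cdot\nu+\alpha\int|\nabla v|.$$
By uniform approximation this holds for every calibration, and then the right-hand side is at most $E$. ∎

### 4.2 The construction for $d=1$ and the proof of Theorem 2.1

Let $v^-\le v^+$. A *chain* consists of points $v^-=a_0<\dots<a_{m+1}=v^+$ and vectors $P_0,\dots,P_m\in\mathbb R^2$. If $v^-=v^+$ we take $m=0$. Put $R_j=n-P_j$ and $N^j=P_j-P_{j-1}$, and discard interior points with $N^j=0$. The *cost* of the chain is
$$\mathcal C=k(v^-,v^-;P_0)+\sum_{j=1}^mf(a_j,N^j)+k(v^+,v^+;R_m)+\alpha\sum_{j=0}^m(a_{j+1}-a_j)(|P_j|+|R_j|).$$
If $m=0$, then $K\le\mathcal C$ by (K1) and (K2).

The chain is *free* if $N^j\cdot w(a_j)=0$ for $1\le j\le m$. In that case
$$\rho(a)=P_j\cdot w(a),\qquad\sigma(a)=R_j\cdot w(a)\qquad(a_j\le a\le a_{j+1})$$
define continuous functions on $[v^-,v^+]$ with $\rho+\sigma=n\cdot w$.

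**Lemma 4.2 (Nested zigzags).** *If a chain is free and $\rho,\sigma>0$ on $(v^-,v^+)$, then $K\le\mathcal C$.*

*Proof.* Let $m\ge1$, and let $\perp$ denote rotation by $90^\circ$. For $1\le j\le m$ write $(N^j)^\perp=t_jw(a_j)$. Set $X_0=0$, $Y_0=P_0^\perp$ and
$$X_j=X_{j-1}+\max\{-t_j,0\}\,w(a_j),\qquad Y_j=Y_{j-1}+\max\{t_j,0\}\,w(a_j).$$
Then $Y_j-X_j=P_j^\perp$. Let $Z_j$ be the $n^\perp$-periodic polygonal line through $X_j$, $Y_j$, $X_j+n^\perp$. Its edges are alternately $P_j^\perp$ and $R_j^\perp$.

Since $\rho(a_j),\sigma(a_j)>0$, both $Z_{j-1}$ and $Z_j$ are graphs in the direction $w(a_j)$. One passes from $Z_{j-1}$ to $Z_j$ by moving every second vertex in this direction. Since $n\cdot w(a_j)>0$, the side above such a graph is the side on which $y\cdot n\to+\infty$. So the curves $Z_0,\dots,Z_m$ are nested.

In each period the region between $Z_{j-1}$ and $Z_j$ consists of two triangles. One has the sides $P_{j-1}^\perp$ and $P_j^\perp$, and there we set $(u,v)=(u^+,a_j)$. The other has the sides $R_{j-1}^\perp$ and $R_j^\perp$, and there we set $(u,v)=(u^-,a_j)$. Below $Z_0$ we use $(u^-,v^-)$, and above $Z_m$ we use $(u^+,v^+)$.

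The common side of the two triangles costs at most $f(a_j,N^j)$. Across $Z_j$ the velocity jumps by $a_{j+1}-a_j$. On these curves $u$ jumps only across the $P$-edges of $Z_0$ and the $R$-edges of $Z_m$. We estimate those two edges by (K2). Then (K4) gives $K\le\mathcal C$. ∎

For a general chain the curves cannot be nested in this way. The next proof shows that the missing sign conditions can always be arranged at no cost.

**Proposition 4.3.** *$K\le J(P)$ for every admissible step function $P$.*

*Proof.* Both sides are symmetric in $v^\pm$, so let $v^-\le v^+$.

*Step 1: Reduction to chains.* Let $P$ be right-continuous. Applying (K1)–(K3) successively at the jump points in $[-M,v^-]$ gives
$$k(v^-,v^-;P(v^-))\le\int_{[-M,v^-]}f(a,dP)+2\alpha\int_{-M}^{v^-}|P|\,da.$$
The analogous estimate holds for $n-P$ on $[v^+,M]$. (If $v^-=v^+$, a jump at this point is counted only on the left.) It therefore suffices to prove $K\le\mathcal C$ for every chain.

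*Step 2: Reduction to free chains.* Suppose $N^j\cdot w(a_j)\ne0$. Then $\mathcal C$ is affine in $a_j$ until $a_j$ meets a neighbour or $N^j\cdot w(a_j)$ vanishes. Move $a_j$ in a direction in which $\mathcal C$ does not increase, until one of these events occurs. Merging two points does not increase the cost, by (K1), (K3) and the subadditivity of $f$. Each move lowers $m$, or keeps $m$ and lowers the number of non-free indices. After finitely many moves the chain is free.

*Step 3: Removal of zeros.* Suppose $\sigma$ has a zero, and let $b$ be the smallest one. If $b<v^+$, restrict the chain to $[v^-,b]$, and let $R$ be its last vector $R_j$. Since $R\cdot w(b)=0$, (K3) gives $k(b,b;R)=\mu|R|$.

The discarded part of the chain costs at least $\mu|R|+\alpha(v^+-b)$, by the triangle inequality. Moreover $K\le k(v^-,b;n)+\alpha(v^+-b)$. So it suffices to treat the restricted chain. In the same way we discard the part to the left of the largest zero of $\rho$. We may thus assume that $v^-<v^+$ and that $\rho$ and $\sigma$ have no zeros in $(v^-,v^+)$.

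*Step 4: Signs.* If $n\cdot w$ vanishes somewhere in $[v^-,v^+]$, then $K\le c\le\mathcal C$. Otherwise we may assume $n\cdot w>0$ there, after changing the signs of $n$ and of all $P_j$. If $\rho,\sigma>0$ in the interior, Lemma 4.2 applies.

Suppose $\sigma<0$. Then $P_0\cdot w^-\ge n\cdot w^->0$. Choose $\vartheta\in(0,1]$ with $(n-\vartheta P_0)\cdot w^-=0$, and write $k^-=k(v^-,v^-;\cdot)$. By (K1) and (K3),
$$k^-(n)\le\vartheta k^-(P_0)+\mu|n-\vartheta P_0|\le\vartheta k^-(P_0)+(1-\vartheta)\mu|P_0|+\mu|R_0|\le k^-(P_0)+\mu|R_0|.$$
Hence $K\le k^-(n)+\alpha L\le k^-(P_0)+\mu|R_0|+\alpha L\le\mathcal C$. The case $\rho<0$ is the same, with $v^+$ and $R_m$ in place of $v^-$ and $P_0$. ∎

*Proof of Theorem 2.1.* Consider the space of finitely supported $\mathbb R^2$-valued measures of total mass zero on $[-M,M]\times\{+,-\}$. It is spanned by two kinds of elements:

- $N(\delta_{(b,\pm)}-\delta_{(a,\pm)})$, to which we assign the price $\alpha|N||a-b|$;
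- $N(\delta_{(a,+)}-\delta_{(a,-)})$, to which we assign the price $f(a,N)$.

The infimal total price of a decomposition into such elements is a seminorm $\|\cdot\|$. Put $m_0=n(\delta_{(v^+,+)}-\delta_{(v^-,-)})$.

In a decomposition of $m_0$, the elements of the second kind define an admissible step function by $dP=\sum N^j\delta_{a_j}$. The elements of the first kind on the sheet $\pm$ sum to $\pm(n\delta_{v^\pm}-dP)$. Taking primitives shows that their price is at least $\alpha\int|P-n\chi_{\{a>v^\pm\}}|$. Thus, by Proposition 4.3,
$$K\le\inf_{\text{step functions}}J\le\|m_0\|.$$

By the Hahn–Banach theorem there is a linear functional $\Lambda\le\|\cdot\|$ with $\Lambda(m_0)=\|m_0\|$. The formula $\Phi^\pm(a)\cdot N=\Lambda\big(N(\delta_{(a,\pm)}-\delta_{(v^-,-)})\big)$ defines a calibration of value $\|m_0\|$. By Lemma 4.1, $\|m_0\|\le K_c\le K$. So all these numbers coincide.

For any admissible $P$, integration by parts writes the value of a calibration as
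$$\int(\Phi^+-\Phi^-)\cdot dP+\int(\Phi^+)'\cdot(P-n\chi_{\{a>v^+\}})-\int(\Phi^-)'\cdot(P-n\chi_{\{a>v^-\}}).$$
This is at most $J(P)$, so $\inf J=K$. The infimum is attained, because $J$ controls the variation of $P$ and is lower semicontinuous under weak* convergence in $BV$. ∎

### 4.3 Truncation for $d\ge2$

The truncation of $v$ in [9, Lemma 4.7] requires $d=1$. In higher dimensions one can still truncate, if only the distances of $v$ from $v^\pm$ are retained.

Let $L>0$ and $\varepsilon=\sqrt d\,\lambda/(2\alpha)<1$. Let $\pi$ be the nearest point projection onto the ellipsoid
$$\mathcal E=\{r_++r_-\le L(1-\varepsilon^2)^{-1/2}\}.$$
For $a\in\mathbb R^d$ write $b=a-v^-=b_\parallel e+b_\perp$ with $b_\perp\cdot e=0$. Write also $r_\pm=\frac L2(1+\delta\mp\omega)$, with $\delta\ge0$ and $|\omega|\le1$. Then
$$b_\parallel=\tfrac L2(1+\omega+\omega\delta),\qquad|b_\perp|^2=\tfrac{L^2}4\delta(2+\delta)(1-\omega^2).\tag{4.1}$$

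**Lemma 4.4 (Truncation).** *Let $\mathbf p,\mathbf q$ be continuous maps from $[0,\infty)$ to the closed unit ball of $\mathbb R^{d+1}$. Let $\xi\in\mathbb R^{d+1}$ and $|s|\le1$, and put*
$$\Psi(a)=\xi-\alpha\int_0^{r_+(a)}\mathbf p-\alpha\int_0^{r_-(a)}\mathbf q-s\lambda w(a).$$
*For every competitor, with $\bar v=\pi(v)$ and $\bar r_\pm=r_\pm(\bar v)$,*
$$\begin{aligned}E\ge\xi\cdot n&+\int_\gamma(\mu-\Psi(\bar v)\cdot\nu)+\alpha\int_{Q^-}\big(|\nabla\bar r_-|-\mathbf q(\bar r_-)\cdot\nabla\bar r_-\big)\\&+\alpha\int_{Q^+}\big(|\nabla\bar r_+|+\mathbf p(\bar r_+)\cdot\nabla\bar r_+\big).\end{aligned}\tag{4.2}$$
*In particular $K\ge\xi\cdot n$ if $|\Psi|\le\mu$ on $\mathcal E$.*

*Proof.* We first show that almost everywhere
$$\alpha|\nabla\bar r_\pm|+\tfrac\lambda2|\operatorname{div}(v-\bar v)|\le\alpha|\nabla v|.\tag{4.3}$$
This is clear on $\{v\in\mathcal E\}$. Outside $\mathcal E$, the matrix $D\pi$ is symmetric with eigenvalues $T_i\in[0,1]$, and the normal direction has eigenvalue $0$. Work in an orthonormal eigenbasis. Let $X_i$ be the rows of $\nabla v$, and let $g_i$ be the components of the tangential gradient $g$ of $r_\pm$ on $\partial\mathcal E$ at $\bar v$. Since $\nabla r_++\nabla r_-$ is normal to $\partial\mathcal E$,
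$$|g|^2\le\tfrac14|\nabla r_+-\nabla r_-|^2=\frac{1-\omega^2}{(1+\delta)^2-\omega^2}\le1-\varepsilon^2.$$
The left-hand side of (4.3) is at most
$$\sum_i\big(\alpha T_i|g_i|+\tfrac\lambda2(1-T_i)\big)|X_i|\le\sum_i\max\{\alpha|g_i|,\tfrac\lambda2\}|X_i|\le\big(\alpha^2|g|^2+\tfrac{d\lambda^2}4\big)^{1/2}|\nabla v|.$$
This proves (4.3).

Now $\int_\gamma(v-\bar v)\cdot\nu=\int_{Q^-}\operatorname{div}(v-\bar v)=-\int_{Q^+}\operatorname{div}(v-\bar v)$. Averaging the two expressions, as in [9], and using (4.3), we get
$$E\ge\int_\gamma(\mu+s\lambda w(\bar v)\cdot\nu)+\alpha\int_{Q^-}|\nabla\bar r_-|+\alpha\int_{Q^+}|\nabla\bar r_+|.$$
Applying the Gauss–Green formula to $\int_0^{\bar r_-}\mathbf q$ on $Q^-$ and to $\int_0^{\bar r_+}\mathbf p$ on $Q^+$ gives (4.2). ∎

### 4.4 Proof of Theorem 2.2

Put $A=\alpha L$. Condition (2.2) says $16\varepsilon^2\le\mu/c$. On $\mathcal E$ we therefore have
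$$\delta\le\varepsilon^2\le\tfrac1{16},\qquad16A\varepsilon^2\le\mu,\qquad|b_\perp|\le\varepsilon L.$$
Also $\lambda\le\alpha/\sqrt8$. In (i)–(iii) we use (K1) to arrange $w^\pm\cdot n\ge0$ and $\beta\ge0$. We write $\mathsf T$ for the orthogonal projection onto $n^\perp$.

**Proof of (i).** Let $z=\alpha e-\lambda n_x$. In Lemma 4.4 take
$$s=1,\qquad\xi=cn+\lambda w^-,\qquad\mathbf p=n,\qquad\alpha\mathbf q=|z|n-\lambda\mathsf Te.$$
The hypothesis of (i) is exactly $|\mathbf q|\le1$. We obtain $\Psi=(\mu-H)n-\lambda\mathsf T(b-r_-e)$, where
$$H=\alpha(r_+-L+b_\parallel)+(|z|r_--z\cdot b).$$
Both terms of $H$ are nonnegative.

We claim that $|b-r_-e|^2\le5LH/\alpha$ on $\mathcal E$. If $b_\parallel\ge0$, then
$$|b-r_-e|^2\le2|b_\perp|^2\le4r_+(r_+-L+b_\parallel),$$
and the claim follows. If $b_\parallel<0$, then $r_-\le L/16$ and $H\ge(\alpha-2\lambda)r_-\ge\alpha r_-/4$. So $|b-r_-e|^2\le4r_-^2\le LH/\alpha$.

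Next, $|z|\le\alpha-\lambda\beta+\lambda^2/(2\alpha)$. Hence on $\mathcal E$
$$H=A\delta+(|z|-\alpha)r_-+\lambda n\cdot b\le A\delta+\frac{\lambda^2r_-}{2\alpha}+\lambda|b_\perp|\le4A\varepsilon^2.$$
Since $5\lambda^2L/\alpha\le10A\varepsilon^2$, we conclude that $|\Psi|^2\le\mu^2-H(2\mu-14A\varepsilon^2)\le\mu^2$. Thus $K\ge c+\lambda w^-\cdot n\ge K_s\ge K$. ∎

**Proof of (ii).** Here $\beta=O(\lambda)$ and $\mu=O(\lambda)$, so $\bar n\cdot e=0$. Write $\bar n_x=|\bar n_x|e'$ with a unit vector $e'\in\mathbb R^d$ orthogonal to $e$. Let $m=\mathsf Te/|\mathsf Te|$ be an edge direction of the cell. Put $h=\lambda^{3/4}$, $x=y\cdot m$ and $z=y\cdot n/h$.

Let $g(x)\in[0,1]$, $\eta(x,z)$ and $\zeta(x,z)$ be smooth and $1$-periodic in $x$, with $\eta,\zeta$ compactly supported in $0<z<1$. Take $Q^-=\{z<g(x)\}$ and
$$v=v^-+\big(Lz+\tfrac\lambda h\eta\big)e+\lambda\zeta e'\qquad(0\le z\le1),$$
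with $v=v^\pm$ elsewhere. For small $\lambda$ we have $|v|\le M$, and $w(v)\cdot\nu>0$ on $\gamma$.

The excess area of $\gamma$ costs $O(\mu h^2)=o(\lambda^2)$. Expanding the square root and using $\int\eta_z\,dz=0$ gives
$$\alpha\int|\nabla v|=A+\frac{\alpha\lambda^2}{2L}\iint(\eta_x^2+\zeta_z^2)+o(\lambda^2).$$
On $\gamma$ we have $\nu\,d\mathcal H^d=(n-hg'm)\,dx$. Since $\int g'=\int gg'=0$,
$$\int_\gamma w(v)\cdot\nu=w^-\cdot n+L\beta\int g+\lambda\iint_{\{z<g\}}(\eta_x+|\bar n_x|\zeta_z)+o(\lambda).$$

Let $\chi$ be the indicator function of $(0,\tau)^2$ in the unit square. Choose $g$ so that $\chi_{\{z<g\}}$ is close to $\chi$. Choose $\eta,\zeta$ so that $\eta_x$ is close in $L^2$ to $-\frac L\alpha(\chi-\int\chi\,dx)$, and $\zeta_z$ is close to $-\frac L\alpha|\bar n_x|(\chi-\int\chi\,dz)$. With $B=\limsup2\alpha\beta/\lambda$ we obtain
$$\limsup\frac{K-c-\lambda w^-\cdot n}{\lambda^2}\le\frac{L\tau^2}{2\alpha}\big(B-(1+|\bar n_x|^2)(1-\tau)\big).$$
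This is negative for small $\tau$. ∎

**Proof of (iii).** We may assume that the time component of $n$ is positive. Let
$$p=n\quad\text{if }\beta\ge\kappa,\qquad p=\kappa e+\sqrt{1-\kappa^2}\,\frac{n-\beta e}{\sqrt{1-\beta^2}}\quad\text{if }\beta<\kappa.$$
Put $q=p-2\kappa e$. Then $|p|=1$, $p\cdot e\ge\kappa$ and $|q|\le1$. By (2.2), $\kappa^2\le\mu A/(32c^2)$. Hence
$$|p_x|^2\le|n_x|^2+\kappa^2\le\frac{\mu A}{7c^2}.$$

In Lemma 4.4 take $s=1$, $\mathbf p=p$, $\mathbf q=q$ and $\xi=cp+\lambda w^-=cq+\lambda w^+$. Then $\xi\cdot n$ is the value claimed for $K$. By (4.1),
$$\Psi=(\mu-A\delta)\bar p-\kappa\omega\delta(c+A)e-\lambda b_\perp,\qquad\bar p=\tfrac{1-\omega}2p+\tfrac{1+\omega}2q.$$
We have
$$|\bar p|^2\le1-\kappa^2(1-\omega^2),\qquad|\bar p\cdot e|\le p\cdot e,\qquad\lambda^2|b_\perp|^2=\kappa^2c^2\delta(2+\delta)(1-\omega^2).$$
Let $p_\perp$ be the part of $p_x$ orthogonal to $e$. Young's inequality gives
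$$2(\mu-A\delta)\lambda|p\cdot b_\perp|\le(\mu-A\delta)^2\kappa^2(1-\omega^2)+c^2|p_\perp|^2\delta(2+\delta).$$
Therefore, on $\mathcal E$,
$$\begin{aligned}|\Psi|^2&\le(\mu-A\delta)^2+4c^2\kappa(p\cdot e)\delta+4c^2\kappa^2\delta^2+c^2|p_x|^2\delta(2+\delta)\\&\le\mu^2-\mu A\delta+7c^2|p_x|^2\delta\le\mu^2.\end{aligned}$$
So $K\ge\xi\cdot n$. If $\beta\ge\kappa$, the simple profile with $a=v^-$ attains this value.

Let $\beta<\kappa$. Then $|q|=1$, and $n=\vartheta_-p+\vartheta_+q$ with $\vartheta_\pm>0$. The second hypothesis of (iii) gives $p\cdot w^-\ge0$ and $q\cdot w^+\ge0$. Hence
$$K\le\overline K\le\vartheta_-(c+\lambda w^-\cdot p)+\vartheta_+(c+\lambda w^+\cdot q)=\xi\cdot n.$$
For a simple profile the gradients $\nabla\bar r_\pm$ are parallel to $n$, and $\bar r_++\bar r_-\ge L$ on $\gamma$. So (4.2) yields $K_s\ge K+A\min\{1-|p\cdot n|,1-|q\cdot n|\}>K$. ∎

**Proof of (iv).** Let $a^*$ be the minimizer. There are subgradients $\tau_\pm$ of $r_\pm$ at $a^*$ and $|s|\le1$ with
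$$\alpha(\tau_++\tau_-)=-s\lambda n_x,\qquad s\,w(a^*)\cdot n=|w(a^*)\cdot n|.$$
Take $\mathbf p=\mathbf q=n$ and $\xi=(\mu+\alpha r_+(a^*)+\alpha r_-(a^*))n+s\lambda w(a^*)$. Then $\xi\cdot n=K_s$, and with $z=a-a^*$,
$$\Psi=(\mu-H)n-s\lambda\mathsf Tz,\qquad H=\alpha\sum_\pm\big(r_\pm-\tau_\pm\cdot(a-v^\pm)\big).$$

At least one of $\tau_\pm$ is a unit vector, and $|\tau_++\tau_-|\le1$. Hence $\tau_+\cdot\tau_-\le0$. Complete $\tau_\pm$ to unit vectors $\hat\tau_\pm\in\mathbb R^{d+1}$ by adding a time component. Then $\hat\tau_+\cdot\hat\tau_-=\tau_+\cdot\tau_-$ and $a^*-v^\pm=r_\pm(a^*)\hat\tau_\pm$. Put $r=r_++r_-$. Each summand of $H/\alpha$ is at least $(|z|^2-(z\cdot\hat\tau_\pm)^2)/(2r)$. So
$$H\ge\frac\alpha{2r}(1+\hat\tau_+\cdot\hat\tau_-)|z|^2\ge\frac\alpha{4r}|\tau_++\tau_-|^2|z|^2=\frac{s^2\lambda^2|n_x|^2|z|^2}{4\alpha r}.$$
Also $H\le2\alpha r$, and $r\le\frac{17}{16}L$ on $\mathcal E$. Therefore $|\Psi|^2\le\mu^2-H(2\mu-6\alpha r/|n_x|^2)\le\mu^2$. ∎

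### 4.5 Proof of Theorem 2.3

Let $F$ be the distribution function of the uniform probability measure on $I=[\frac18,\frac78]$. Define
$$p=\tfrac12(1-F),\qquad q=-\tfrac12F,\qquad\theta(t)=\tfrac43(\tfrac12-t).$$
Note that $\theta=p+q$ on $I$. We first bound $K_c$ from above. We then show that a competitor reaching this bound would have prescribed slopes, and that these slopes are incompatible with periodicity.

*Step 1: The upper bound for $K_c$.* For $t\in I$ and $0\le s\le t$ put
$$b(s,t)=v^-+se_1-\lambda s(1-t)e_2,\qquad a(t)=b(t,t),\qquad N(t)=n+\lambda\theta(t)e_1.$$
Then $\int N\,dF=n$. We have $\int t(1-t)\,dF=\frac{13}{64}$, $\int t\theta\,dF=-\frac1{16}$ and $\int\theta^2dF=\frac1{12}$. Hence
$$\int f(a(t),N(t))\,dF=\tfrac38+\lambda-\tfrac14\lambda^2+O(\lambda^4).\tag{4.4}$$

Let $\Phi$ be $C^1$ with $|D\Phi|\le1$ and $\Phi(v^-)=0$. Write $\Phi_i=\Phi\cdot e_i$ and $\varphi(s,t)=\Phi_1(b(s,t))$. Integration by parts gives
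$$\int\!\!\int_0^tq(s)\partial_s\varphi\,ds\,dF(t)=\int q(t)\varphi(t,t)\,dF+\tfrac12\iint_{s<t}\varphi(s,t)\,dF(s)\,dF(t).$$
If $\varphi(s,t)$ is replaced by $\varphi(s,s)$ in the last integral, the right-hand side becomes $\int\theta(t)\varphi(t,t)\,dF$. Since $|\partial_t\varphi|\le\lambda|\partial_2\Phi_1|$, the error is at most $C\lambda\int\!\int_0^t|\partial_2\Phi_1|\,ds\,dF$. Here and below, derivatives of $\Phi$ are evaluated at $b(s,t)$. By the Cauchy–Schwarz inequality,
$$\begin{aligned}\int N\cdot\Phi(a)\,dF&\le\int\!\!\int_0^t\partial_1\Phi_2-\lambda(1-t)\partial_2\Phi_2+\lambda q(s)\partial_1\Phi_1+C\lambda^2|\partial_2\Phi_1|\;ds\,dF\\&\le\int\!\!\int_0^t\sqrt{1+\lambda^2(1-t)^2+\lambda^2q(s)^2+C^2\lambda^4}\;ds\,dF\\&=\tfrac12+\tfrac{15}{256}\lambda^2+O(\lambda^4).\end{aligned}$$

Given a calibration, this bound applies to $\Phi^--\Phi^-(v^-)$ by uniform approximation. The reflection $t\mapsto1-t$, $e_1\mapsto-e_1$ gives the same bound for $\int N\cdot(\Phi^+(v^+)-\Phi^+(a))\,dF$. Adding both to (4.4), we find
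$$K_c\le K_0+O(\lambda^4),\qquad K_0:=\tfrac{11}8+\lambda-\tfrac{17}{128}\lambda^2.$$

*Step 2: Slopes of almost optimal competitors.* Suppose that along a sequence $\lambda\to0$ there are competitors with $E\le K_0+o(\lambda^2)$. We derive a contradiction.

Write $n[\vartheta]=\sqrt{1-\lambda^2\vartheta^2}\,n+\lambda\vartheta e_1$. In Lemma 4.4 take $s=1$, $\mathbf p(r)=n[p(1-r)]$, $\mathbf q(r)=n[q(r)]$ and
$$\xi=\lambda w^-+(K_0-\lambda)n+\lambda\xi_1e_1.$$
Since $p-q-1=\mu\theta'$, we can choose $\xi_1$ so that $\xi_1-\int_t^1p-\int_0^tq-t=\mu\theta(t)$ for all $t$.

On $\mathcal E$ put $t=r_-$, so that $r_+=1-t+\delta$ with $\delta=O(\lambda^2)$. Then (4.1) gives
$$\Psi=\mu\,n[\theta(t)]+O(\lambda^2),\qquad-\delta-\lambda b\cdot e_2\le\tfrac{\lambda^2}2t(1-t)+O(\lambda^4).$$
Expanding $|\Psi|$ we obtain $|\Psi|\le\mu+\lambda^2(\Omega(t)-\frac{17}{128})+O(\lambda^3)$, where
$$2\Omega(t)=t(1-t)+\int_t^1p^2+\int_0^tq^2+\mu\theta(t)^2.$$
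The derivative $\Omega'=\frac14(\theta-p-q)$ is positive to the left of $I$, zero on $I$, and negative to the right. So $\Omega\le\Omega(\frac12)=\frac{17}{128}$ and $|\Psi|\le\mu+O(\lambda^3)$.

The area of $\gamma$ is at most $E/\mu$, hence bounded. Therefore (4.2) implies
$$\int_\gamma|\nu-n[\theta(\bar r_-)]|^2=o(\lambda^2),\tag{4.5}$$
and the two volume terms in (4.2) are $o(\lambda^2)$.

Consider the level surfaces $\Sigma_s^-=Q^-\cap\{\bar r_-=s\}$ and $\Sigma_s^+=Q^+\cap\{\bar r_+=1-s\}$, with normals $\nu^\pm=\mp\nabla\bar r_\pm/|\nabla\bar r_\pm|$. By the coarea formula and averaging we can choose $s_1\in(0.4,0.45)$ and $s_2\in(0.55,0.6)$, depending on $\lambda$, such that for $s=s_1,s_2$
$$\int_{\Sigma_s^-}|\nu^--n[q(s)]|^2+\int_{\Sigma_s^+}|\nu^+-n[p(s)]|^2=o(\lambda^2),\qquad\mathcal H^d(\gamma\cap\{|\bar r_--s|\le\varepsilon^2\})=o(1).\tag{4.6}$$
We choose these levels outside the null set on which the Gauss–Green identities
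$$\int_{\Sigma_s^-}\nu^-=\int_{\gamma\cap\{\bar r_->s\}}\nu,\qquad\int_{\Sigma_s^+}\nu^+=\int_{\gamma\cap\{\bar r_+>1-s\}}\nu$$
may fail. These identities and (4.6) show that the areas $S^\pm$ of $\Sigma_s^\pm$ are bounded.

The two parts of $\gamma$ on the right cover $\gamma$ and are disjoint, up to a set of area $o(1)$. Add the identities and use (4.5) and (4.6). The components along $n$ and $e_1$ give
$$S^++S^-=1+o(1),\qquad p(s)S^++q(s)S^-=o(1).$$
So $S^-=1-F(s)+o(1)$, and
$$\int_{\gamma\cap\{s_1<\bar r_-<s_2\}}\nu\cdot n=F(s_2)-F(s_1)+o(1)\ge\tfrac2{15}+o(1).\tag{4.7}$$

*Step 3: The obstruction.* Let $B^-=Q^-\cap\{\bar r_->s_1\}$ and $B^+=Q^+\cap\{\bar r_+>1-s_2\}$. For $x$ in the base torus of the cell, let $m^\pm(x)$ be the length of the intersection of $B^\pm$ with the line $x+\mathbb Rn$. We use the standard slicing properties of sets of finite perimeter [3, Chapter 3]. The functions $m^\pm$ are in $BV$. The measure $Dm^\pm$ is the projection to the torus of the part of $D\chi_{B^\pm}$ orthogonal to $n$, and the projection of $n\cdot D\chi_{B^\pm}$ is zero.

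Let $Z$ be the set of those $x$ whose line meets $\gamma$, $\Sigma_{s_1}^-$ or $\Sigma_{s_2}^+$ at a point where the normal has nonpositive $n$-component. We add to $Z$ a null set which contains the exceptional lines for slicing and carries the singular parts of $Dm^\pm$.

On each of the three surfaces the normal differs from $n$ by $O(\lambda)$ in $L^2$. Hence $|Z|=O(\lambda^2)$. The integral of $\nu\cdot n$ over the part of $\gamma$ above $Z$ equals $|Z|$, so this part has area $O(\lambda^2)$. The same follows for the two level surfaces, because the projection of $n\cdot D\chi_{B^\pm}$ vanishes. By the Cauchy–Schwarz inequality, $|Dm^\pm|(Z)=O(\lambda^2)$.

For $x\notin Z$ the line meets $\gamma$ exactly once. Let $t(x)$ be the value of $\bar r_-$ there. If $t(x)>s_1$, the line meets $B^-$ in a single interval, running from $\Sigma_{s_1}^-$ to $\gamma$. Otherwise it misses $B^-$. The analogous statement holds for $B^+$.

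Put $\phi=\min\{m^-,m^+\}$ and $G=\{\phi>0\}\setminus Z$. Then $G$ contains $\{s_1<t<s_2\}\setminus Z$, and $s_1<t<s_2+\varepsilon^2$ on $G$. By (4.7), $|G|\ge\frac2{15}+o(1)$.

Split $G$ into disjoint sets $G^\pm$ on which $\phi=m^\pm$. We have $|D\phi|\le|Dm^+|+|Dm^-|$, and $\nabla\phi=0$ a.e. on $\{\phi=0\}$. The derivative $D_1\phi$ along $e_1$ has integral zero over the torus. Therefore, by (4.5) and (4.6),
$$\begin{aligned}0&=D_1m^-(G^-)+D_1m^+(G^+)+O(\lambda^2)\\&=\lambda\int_{G^-}\big(q(s_1)-\theta(t)\big)\,dx+\lambda\int_{G^+}\big(\theta(t)-p(s_2)\big)\,dx+o(\lambda).\end{aligned}$$
On $G$ we have $|\theta(t)|\le\frac2{15}+o(1)$, whereas $q(s_1)\le-\frac{11}{60}$ and $p(s_2)\ge\frac{11}{60}$. Both integrands are thus at most $-\frac1{20}+o(1)$. This forces $|G|\to0$, a contradiction. ∎
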